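\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathrm{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\CCu}{\mathbf{Cu}}
\newcommand{\Lsc}{\mathrm{Lsc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The cones dual to Cuntz semigroups with real multiplication}
\author{Claude}
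\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordered semigroups in $\CCu$ with real multiplication are shown to be dual to the locally convex compact ordered cones. Those with almost algebraic order are dual to the locally convex compact cones. This solves a problem of Robert, and extends to an equivalence of categories his theorem that the realification $S_\R$ is recovered from the cone of functionals on $S$. No countability or Riesz decomposition is assumed. Local convexity cannot be omitted, even for lattices: a compact simplex without extreme points is constructed. As further consequences, the approximate refinement property of $S_\R$ is made exact, and for an exact C*-algebra with the Global Glimm Property every element of the realified Cuntz semigroup is shown to be a difference of two ranks.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be an ordered semigroup in the category $\CCu$ of Coward, Elliott and Ivanescu \cite{cei}. Its functionals form a compact cone $\F(S)$. In the opposite direction, Elliott, Robert and Santiago \cite{ers} attach to a topological cone $C$ an ordered semigroup $\LL(C)$ of lower semicontinuous linear functions. Robert proved in \cite[Theorem 3.2.1]{robert} that if $S$ has almost algebraic order (axiom O5), then $\LL(\F(S))$ is the realification $S_\R$ of $S$. This is one half of a duality. The other half is the subject of \cite[Problem 3.2.5]{robert} and the paragraph before it, which raise two questions:
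\begin{enumerate}[(i)]
\item which cones make up the category dual to the ordered semigroups with O1--O5 and real multiplication?
\item if $\LL(C)$ satisfies O1--O5, must $C$ be isomorphic to $\F(\LL(C))$?
\end{enumerate}

We answer both. The cones in (i) are exactly the compact Hausdorff cones in which every point has a basis of convex neighbourhoods. These neighbourhoods need not be open, and no condition on the order, the idempotents or the size of the cone is required. More generally, $\F$ and $\LL$ give a dual equivalence between \emph{all} objects of $\CCu$ with real multiplication and the locally convex compact \emph{ordered} cones. Under it, O5 says precisely that the order of the cone is algebraic (Theorem \ref{main}). In particular, Robert's theorem holds without O5.

One would like to dispense with local convexity as well. Examples of Lawson \cite{lawson70} and Roberts \cite{roberts77} show that it is not automatic for compact cones in general. It could still be hoped that it follows from the lattice property, which the cones coming from C*-algebras have \cite[Theorem 4.1.2]{robert}, at least for cones with a compact base. We show that it does not. Theorem \ref{example} gives a compact metrizable cone $C$, spanned by a simplex without extreme points, such that $\LL(C)\cong[0,\infty]$. So the answer to (ii) is negative even for these cones.

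The closest earlier result on (i) is due to Moodie and Robert \cite[Section 5]{moodie-robert}. They obtain a duality for semigroups that satisfy O5 and O6 and have an abundance of compact ideals. Two other special cases are classical. For compact convex sets one has the embedding theorem of Lawson \cite{lawson76} and Roberts \cite{roberts78}. For cones consisting of idempotents one has the correspondence of Hofmann and Stralka \cite{hs} between continuous lattices and compact semilattices with small subsemilattices. Keimel \cite{keimel17} showed that $\F(S)$ is compact without O5, and separation theorems for subcones of $\F(S)$ appear in \cite{aprt}. Our proof treats all cones at once. Its main step is a minimax argument applied to the semicontinuous envelopes of discontinuous linear functions.

Section \ref{prelims} collects definitions and two separation lemmas. The duality is proven in Section \ref{duality}, and the example is built in Section \ref{notlc}. The last section makes two approximate results exact. One is Robert's refinement theorem. The other is Thiel's recent theorem \cite{thiel} on the density of ranks.

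\section{Preliminaries on ordered semigroups and cones}\label{prelims}

\subsection{The category $\CCu$.}
An ordered semigroup is an abelian monoid with a translation invariant partial order in which $0$ is the least element. We write $s\ll t$ if every increasing sequence with supremum at least $t$ has a term that majorizes $s$. The following axioms are numbered as in \cite{robert}.
\begin{enumerate}
\item[\textbf{O1.}] Increasing sequences have suprema.
\item[\textbf{O2.}] Each element is the supremum of a $\ll$-increasing sequence.
\item[\textbf{O3.}] Addition preserves $\ll$.
\item[\textbf{O4.}] Addition preserves suprema of increasing sequences.
\item[\textbf{O5.}] Given $s'\ll s\leq t$, some $r$ satisfies $s'+r\leq t\leq s+r$.
\item[\textbf{O6.}] Given $s'\ll s\leq r+t$, some $r'\leq r,s$ and $t'\leq t,s$ satisfy $s'\leq r'+t'$.
\end{enumerate}
The objects of $\CCu$ are those satisfying O1--O4. Its morphisms preserve $0$, addition, order, $\ll$, and suprema of increasing sequences. A \emph{real multiplication} on $S$ is a map $(0,\infty]\times S\to S$ with $1s=s$ which, in each variable, preserves addition, order, and suprema of increasing sequences.

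A \emph{functional} is a map $\lambda\colon S\to[0,\infty]$ preserving $0$, addition, order, and suprema of increasing sequences. If $\phi$ has the first three properties, then its regularization $\tilde\phi(s)=\sup_{s'\ll s}\phi(s')$ is a functional \cite[Lemma 2.2.1]{robert}. The set $\F(S)$ of functionals has the pointwise operations and order, and $\lambda_i\to\lambda$ means that
\begin{equation}\label{topology}
\limsup_i\lambda_i(s')\leq\lambda(s)\leq\liminf_i\lambda_i(s)\quad\text{whenever }s'\ll s.
\end{equation}
We put $\hat s(\lambda)=\lambda(s)$. The \emph{realification} $S_\R$ consists of the pointwise suprema of increasing sequences of functions of the form $\hat s/n$.

\subsection{Compact cones.}
A \emph{cone} is an abelian monoid with a scalar multiplication by $(0,\infty)$ satisfying the usual associative and distributive laws, together with $1x=x$ and $t0=0$. An \emph{ordered cone} is a cone that is an ordered semigroup and whose order is preserved by scalar multiplication. Ordered semigroups with real multiplication are ordered cones. For a subset $V$, we denote by $\down V$ and $\up V$ the lower set and the upper set that it generates.

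A \emph{compact cone} is a cone with a compact Hausdorff topology for which both operations are jointly continuous. A \emph{compact ordered cone} is in addition an ordered cone whose order has closed graph. In such a cone, closures of convex sets are convex, and $\down V$ and $\up V$ are closed (respectively, convex) whenever $V$ is. We say that the cone is \emph{locally convex} if every point has a basis of convex neighbourhoods.

For every $S$ in $\CCu$, the cone $\F(S)$ is a compact ordered cone \cite[Section 3.4]{keimel17}. Indeed, any net has a subnet with a pointwise limit $\phi$, and this subnet converges to $\tilde\phi$. Uniqueness of limits, closedness of the order, and continuity of the operations are immediate from \eqref{topology}.

\begin{lemma}\label{algorder}
Every compact cone is a compact ordered cone under its algebraic order, in which $x\leq y$ means that $y=x+a$ for some $a$.
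\end{lemma}
\begin{proof}
The graph is closed by compactness, so only antisymmetry needs proof. Let $y=x+a$ and $x=y+b$. Let $a_\infty$ and $b_\infty$ be the limits of $(na)$ and $(nb)$ along a free ultrafilter. From $a+na=(1+\frac1n)(na)$ we get $a+a_\infty=a_\infty$. From $x=x+na+nb$ we get $x=x+a_\infty+b_\infty$. Hence $x+a=x$.
\end{proof}

A compact cone for which no order is specified will carry this one.

Let $C$ be an ordered cone. A map is \emph{linear} if it preserves $0$, addition and scalar multiplication. We denote by $C^\sharp$ the cone of all order preserving linear maps $C\to[0,\infty]$. Suppose that $C$ is a compact ordered cone. Then $\Lsc(C)$ denotes the set of lower semicontinuous members of $C^\sharp$. For $f,g\in\Lsc(C)$, write $f\lhd g$ if $f\leq(1-\epsilon)g$ for some $\epsilon\in(0,1)$ and $f$ is continuous at every point where $g$ is finite. Then $\LL(C)$ is the set of pointwise suprema of $\lhd$-increasing sequences in $\Lsc(C)$. Linear maps always preserve the algebraic order, so for that order these are the definitions of \cite{ers,robert}.

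For $\phi\in C^\sharp$, let $\phi^*$ and $\phi_*$ be its upper and lower semicontinuous envelopes. Both are homogeneous. By the continuity of addition, $\phi^*$ is superadditive, hence concave, and $\phi_*$ is subadditive, hence convex. Moreover,
\begin{equation}\label{envelopes}
(\phi+\psi)^*\leq\phi^*+\psi^*,\qquad(\phi+\psi)_*\geq\phi_*+\psi_*.
\end{equation}

Following \cite[Proposition 5.1]{ers}, we also use a weaker relation on $\Lsc(C)$:
\[
f\prec g\quad\text{if}\quad\{f^*\geq1\}\cap\{g\leq1\}=\varnothing.
\]
Both sets are compact and convex. Since $f^*$ attains its maximum on $\{g\leq1\}$, homogeneity shows that $f\prec g$ if and only if $f^*\leq(1-\epsilon)g$ for some $\epsilon\in(0,1)$. We record the following consequences.
\begin{enumerate}[(a)]
\item $f\lhd g$ implies $f\prec g$, and $f\prec g$ implies $f\leq g$.
\item $f_1\leq f\prec g\leq g_1$ implies $f_1\prec g_1$, and $f\lhd g\leq g_1$ implies $f\lhd g_1$.
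\item Both relations are preserved by sums and scalar multiples.
\item If $(g_n)$ is increasing and $f\prec\sup_ng_n$, then $f\prec g_n$ for some $n$.
\end{enumerate}
For (d), note that the open sets $\{g_n>1\}$ cover $\{f^*\geq1\}$.

\subsection{Two separation lemmas.}
We use Roth's sandwich theorem \cite{roth} in the following form. If $p,q\colon C\to[0,\infty]$ are order preserving maps on an ordered cone, $p$ is sublinear, $q$ is superlinear, both vanish at $0$, and $q\leq p$, then $q\leq\phi\leq p$ for some $\phi\in C^\sharp$. The minimality argument in the next proof is taken from \cite{keimel08}.

\begin{lemma}\label{sandwich}
Let $K\neq\varnothing$ be a convex lower set and $U$ a convex upper set in an ordered cone $C$, with $K\cap U=\varnothing$. Then there is $\phi\in C^\sharp$ with $\phi\leq1$ on $K$ and $\phi\geq1$ on $U$. If $C$ is a compact ordered cone and $U$ is open, we can arrange that $\phi\in\Lsc(C)$ and $\phi>1$ on $U$.
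\end{lemma}
\begin{proof}
Put $p(x)=\inf\{t>0\mid x\in tK\}$ and $q(x)=\sup\{t>0\mid x\in tU\}$, where $\inf\varnothing=\infty$ and $\sup\varnothing=0$. These maps satisfy the hypotheses of the sandwich theorem. By Zorn's lemma there is a minimal order preserving sublinear map $\phi$ with $q\leq\phi\leq p$. The sandwich theorem applied to $q$ and $\phi$ shows that $\phi$ is linear.

If $U$ is open, then $q$ is lower semicontinuous and $q>1$ on $U$. The map $\psi(x)=\inf_{y\geq x}\phi_*(y)$ is order preserving and sublinear, and $q\leq\psi\leq\phi_*\leq\phi$. Minimality gives $\phi=\phi_*$.
\end{proof}

The second lemma is a form of Ky Fan's minimax theorem \cite{fan} that allows infinite values; compare \cite{keimel15}. In a convex combination, terms with coefficient $0$ are omitted.

\begin{lemma}\label{minimax}
Let $K$ be a compact convex subset of a compact cone, and let $u_1,\dots,u_n\colon K\to[0,\infty]$.
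\begin{enumerate}[\rm(i)]
\item If the $u_i$ are concave and upper semicontinuous, and $\min_iu_i<1$ on $K$, then some convex combination of them is $<1$ on $K$.
\item If the $u_i$ are convex and lower semicontinuous, and $\max_iu_i>1$ on $K$, then some convex combination of them is $>1$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $K\neq\varnothing$.

(i) By compactness, $\min_iu_i\leq c$ for some $c<1$. Let $J$ be the set of indices $i$ for which $u_i$ is finite everywhere. Averaging points at which the other functions are infinite, we find $z\in K$ with $u_i(z)=\infty$ for all $i\notin J$. These functions are also infinite at $(1-t)x+tz$, for $x\in K$ and $0<t<1$. So $J\neq\varnothing$ and $(1-t)\min_{i\in J}u_i(x)\leq c$. Hence $\min_{i\in J}u_i\leq c$. The convex set
\[
\{v\in\R^J\mid v\leq(u_i(x))_{i\in J}\text{ for some }x\in K\}
\]
is therefore disjoint from $(c,\infty)^J$. A separating hyperplane gives a probability vector $(t_i)_{i\in J}$ with $\sum t_iu_i\leq c$.

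(ii) Here $\max_iu_i\geq c$ for some real $c>1$. The convex set
\[
\{v\in\R^n\mid v\geq(u_i(x))_i\text{ for some }x\in K\}
\]
is disjoint from $(-\infty,c)^n$. So there is a probability vector $(t_i)$ with $\sum t_iu_i(x)\geq c$ whenever all $u_i(x)$ are finite. Choose $\eta>0$ with $(1-\eta)c>1$. The coefficients $(1-\eta)t_i+\eta/n$ are strictly positive, so they work at every point of $K$.
\end{proof}

\section{The duality}\label{duality}

\subsection{Approximation and local convexity.}
In this subsection $C$ is a compact ordered cone.

\begin{definition}
A subcone $\A\subseteq C^\sharp$ is strongly separating if, whenever $y\not\leq x$, there is $\phi\in\A$ with $\phi^*(x)<\phi_*(y)$.
\end{definition}

\begin{proposition}\label{uniform}
Let $\A\subseteq C^\sharp$ be strongly separating.
\begin{enumerate}[\rm(i)]
\item Let $K\neq\varnothing$ and $Q$ be compact convex sets with $Q\cap\down K=\varnothing$. Then there is $\phi\in\A$ with $\phi^*<1$ on $K$ and $\phi_*>1$ on $Q$.
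\item If $\A\subseteq\Lsc(C)$ and $f\prec g$ in $\Lsc(C)$, then $f\prec\phi\prec g$ for some $\phi\in\A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $Q$ is empty take $\phi=0$. Otherwise fix $x\in K$. After rescaling, each $y\in Q$ admits $\phi\in\A$ with $\phi^*(x)<1<\phi_*(y)$. Finitely many of the open sets $\{\phi_*>1\}$ cover $Q$. By Lemma \ref{minimax}(ii) and \eqref{envelopes}, a convex combination $\psi_x$ of these functions satisfies
\[
\psi_x^*(x)<1,\qquad(\psi_x)_*>1\text{ on }Q.
\]
Finitely many of the open sets $\{\psi_x^*<1\}$ cover $K$. By Lemma \ref{minimax}(i) and \eqref{envelopes}, a convex combination of the corresponding $\psi_x$ is as required.

(ii) Apply (i) to $K=\{g\leq1\}$ and $Q=\{f^*\geq1\}$.
\end{proof}

\begin{proposition}\label{lc}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $C$ is locally convex;
\item $C^\sharp$ is strongly separating;
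\item $\Lsc(C)$ is strongly separating.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Let $y\not\leq x$. Since the order is closed, there are $r>1$ and convex neighbourhoods $V$ of $x$ and $W$ of $y$ such that $\down(rV)\cap\up W=\varnothing$. Lemma \ref{sandwich} gives $\phi\in C^\sharp$ with $\phi\leq1/r$ on $V$ and $\phi\geq1$ on $W$.

(ii)$\Rightarrow$(i). Let $x\neq y$. Since $y\not\leq x$ or $x\not\leq y$, some set of the form $\{\phi<r\}$ or $\{\phi>r\}$ is a neighbourhood of $x$ whose closure omits $y$. These sets are convex. By compactness, their finite intersections form a neighbourhood basis at $x$.

(ii)$\Rightarrow$(iii). Suppose that $K\neq\varnothing$ is a closed convex lower set and $Q$ is a closed convex upper set disjoint from it. Take $\phi\in C^\sharp$ as in Proposition \ref{uniform}(i). Then:
\begin{itemize}
\item $\down\overline{\{\phi<1\}}$ is a closed convex lower neighbourhood of $K$ that misses $Q$;
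\item $\up\overline{\{\phi>1\}}$ is a closed convex upper neighbourhood of $Q$ that misses $K$.
\end{itemize}
Now let $y\not\leq x$. The first statement, applied to $\down x$ and $Q_0=\up y$, gives a closed convex lower neighbourhood $K_1$ of $x$ that misses $Q_0$. Using the second statement repeatedly, we get closed convex upper sets $Q_n$, all disjoint from $K_1$, with $Q_{n+1}$ a neighbourhood of $Q_n$. Their union $U$ is an open convex upper set. Lemma \ref{sandwich} gives $h\in\Lsc(C)$ with $h\leq1$ on $K_1$ and $h>1$ on $U$. Thus $h^*(x)\leq1<h(y)$.

The implication (iii)$\Rightarrow$(ii) is trivial.
\end{proof}

\subsection{Recovering a cone from $\LL(C)$.}
In this subsection $C$ is a locally convex compact ordered cone. By Propositions \ref{uniform}(ii) and \ref{lc}, whenever $f\prec g$ there is $h\in\Lsc(C)$ with $f\prec h\prec g$.

\begin{lemma}\label{chains}
The set $\LL(C)$ consists of the suprema of the $\prec$-increasing sequences in $\Lsc(C)$. If $f\prec g$ in $\Lsc(C)$, then $f\prec h\prec g$ for some $h\in\LL(C)$.
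\end{lemma}
\begin{proof}
Let $f\prec g$. We first find $l\in\Lsc(C)$ with $f\leq l\lhd g$, by the averaging argument of \cite[Proposition 3.1.6]{robert}. Choose $f_r$, for dyadic $r\in[0,1]$, such that $f\prec f_r\prec f_s\prec g$ whenever $r<s$. Put
\[
l_n=2^{-n}\sum_{k=0}^{2^n-1}f_{k/2^n},\qquad l_n'=2^{-n}\sum_{k=1}^{2^n}f_{k/2^n}.
\]
The sequence $(l_n)$ increases to some $l\in\Lsc(C)$ with $f\leq l\leq f_1$. We have $l\leq l_n'\leq l_n+2^{-n}f_1$ and $l_n^*\leq l_n'$. Consequently
\[
l^*\leq l_n'+2^{-n}g\leq l+2^{1-n}g\quad\text{for all }n.
\]
So $l$ is continuous wherever $g$ is finite, and $l\lhd g$.

Given a $\prec$-increasing sequence $(g_n)$, choose $k_n$ with $g_n\leq k_n\lhd g_{n+1}$. Then $(k_n)$ is $\lhd$-increasing and has the same supremum. Together with (a), this proves the first assertion. For the second, choose $f\prec h_1\prec h_2\prec\cdots$, all below some $g'\prec g$, and put $h=\sup_nh_n$.
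\end{proof}

\begin{proposition}\label{LinCu}
The ordered semigroup $\LL(C)$ belongs to $\CCu$ and has real multiplication. Its suprema of increasing sequences are pointwise, and its relation $\ll$ coincides with $\prec$.
\end{proposition}
\begin{proof}
By (c), $\LL(C)$ is closed under sums and under multiplication by $(0,\infty)$. Let $(f_k)$ be increasing in $\LL(C)$, and write $f_k=\sup_nf_{k,n}$ with $f_{k,n}\prec f_{k,n+1}$. By (d), we can choose $n_k$ recursively so that
\[
f_{k-1,n_{k-1}}\prec f_{k,n_k}\quad\text{and}\quad f_{i,j}\prec f_{k,n_k}\text{ for }i,j\leq k.
\]
Thus the pointwise supremum of $(f_k)$ lies in $\LL(C)$. This gives O1, O4, and real multiplication.

By (d), $f\prec g$ implies $f\ll g$. By Lemma \ref{chains}, each $g\in\LL(C)$ is the supremum of a $\prec$-increasing sequence in $\LL(C)$. This gives O2, and shows that $f\ll g$ implies $f\prec g$. Now O3 follows from (c).
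\end{proof}

\begin{theorem}\label{recoverC}
Let $C$ be a locally convex compact ordered cone. Then evaluation $C\to\F(\LL(C))$ is an isomorphism of compact ordered cones.
\end{theorem}
\begin{proof}
Evaluation is linear and order preserving. It is continuous, because $f'\ll f$ implies $(f')^*\leq f$.

Let $y\not\leq x$. Choose $h\in\Lsc(C)$ with $h(x)\leq1<h(y)$. Proposition \ref{uniform}(i), applied to $\{h\leq1\}$ and $\{y\}$, gives $f\in\Lsc(C)$ with $f\prec h$ and $f(y)>1$. Choose $g\in\LL(C)$ with $f\prec g\prec h$. Then $g(x)<g(y)$. So evaluation is an order embedding.

It remains to prove surjectivity. Let $\Lambda\in\F(\LL(C))$. Being additive and order preserving, $\Lambda$ is homogeneous. Suppose that $f_1,\dots,f_m$ and $g_1,\dots,g_n$ in $\LL(C)$ satisfy $\Lambda(f_i)<1<\Lambda(g_j)$. We claim that there is $x\in C$ with
\begin{equation}\label{finite}
f_i(x)\leq1\text{ for all }i,\qquad g_j(x)>1\text{ for all }j.
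\end{equation}
We may assume that $m\geq1$, by including the zero function. We may also assume that $n\geq1$, since otherwise $x=0$ works.

Suppose that there is no such $x$. Then $\min_jg_j\leq1$ on the compact convex set $K=\{\max_if_i\leq1\}$. Choose $g_j'\ll g_j$ with $\Lambda(g_j')>1$. Then $\min_j(g_j')^*<1$ on $K$. By Lemma \ref{minimax}(i), some convex combination $g$ of the $g_j'$ satisfies $g^*<1$ on $K$. This says that $\max_if_i>1$ on $\{g^*\geq1\}$. By Lemma \ref{minimax}(ii), some convex combination $f$ of the $f_i$ is $>1$ on that set; that is, $g\prec f$. But then $1<\Lambda(g)\leq\Lambda(f)<1$. This contradiction proves the claim.

The points in \eqref{finite} form a net $(x_\alpha)$, indexed by the finite families $(f_i)$, $(g_j)$. By homogeneity, $f(x_\alpha)\to\Lambda(f)$ for every $f\in\LL(C)$. So the evaluations at $x_\alpha$ converge to $\Lambda$ in the sense of \eqref{topology}. The image of $C$ is compact, hence closed, and therefore contains $\Lambda$.
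\end{proof}

\subsection{Recovering $S_\R$ from $\F(S)$.}
Next we extend \cite[Theorem 3.2.1]{robert} to all of $\CCu$.

\begin{theorem}\label{recoverS}
Let $S$ satisfy \emph{O1--O4}. Then $\F(S)$ is locally convex and $S_\R=\LL(\F(S))$. If $S$ has real multiplication, then $s\mapsto\hat s$ is an isomorphism from $S$ to $\LL(\F(S))$.
\end{theorem}
\begin{proof}
By \eqref{topology}, $\hat s\in\Lsc(\F(S))$, and $(\widehat{s'})^*\leq\hat s$ whenever $s'\ll s$. Let $\A$ be the cone generated by the functions $\hat s$. If $\mu\not\leq\lambda$, there are $s'\ll s$ with $\lambda(s)<\mu(s')$, and then $(\widehat{s'})^*(\lambda)<\widehat{s'}(\mu)$. So $\A$ is strongly separating, and $\F(S)$ is locally convex by Proposition \ref{lc}.

If $(s_n)$ is $\ll$-increasing with supremum $s$, then $(\frac n{n+1}\hat s_n)$ is $\prec$-increasing with supremum $\hat s$. Lemma \ref{chains} and Proposition \ref{LinCu} now give $S_\R\subseteq\LL(\F(S))$.

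Conversely, let $f=\sup_nf_n$ with $f_n\prec f_{n+1}$. Proposition \ref{uniform}(ii) gives $\phi_n\in\A$ with $f_n\prec\phi_n\prec f_{n+1}$. Decreasing the coefficients of $\phi_n$ slightly, we can make them rational while keeping $f_n\leq\phi_n\leq f_{n+1}$. Hence $f\in S_\R$.

Suppose that $S$ has real multiplication and that $s\not\leq t$. Then $s'\not\leq rt$ for some $s'\ll s$ and $r>1$. Apply Lemma \ref{sandwich} in the ordered cone $S$ to $\down(rt)$ and $\up s'$. It gives $\phi\in S^\sharp$ with
\[
\tilde\phi(t)\leq1/r<1\leq\phi(s')\leq\tilde\phi(s).
\]
So $s\mapsto\hat s$ is an order embedding. It preserves scalar multiples and suprema of increasing sequences, so its range is $S_\R$.
\end{proof}

\subsection{Almost algebraic order and the dual category.}
The next lemma is \cite[Lemma 3.3.2]{robert}, transferred to abstract cones. We include the proof to show that no semigroup is needed.

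\begin{lemma}\label{subtract}
Let $C$ be a compact cone with its algebraic order. Suppose that $l\lhd g'\prec g$, where $l,g'\in\Lsc(C)$ and $g\in\LL(C)$. Then there is $h\in\LL(C)$ such that $l+h=g$ and $h\geq\epsilon g$ for some $\epsilon>0$.
\end{lemma}
\begin{proof}
Write $g=\sup_ng_n$, with $g'\leq g_1\lhd g_2\lhd\cdots$. Choose $\epsilon>0$ with $l\leq(1-\epsilon)g_1$. Let $h_n=g_n-l$ where $g_n$ is finite, and $h_n=\infty$ elsewhere. Then $h_n$ is linear, hence order preserving, and we have $l+h_n=g_n$ and $h_n\geq\epsilon g_n$. The last inequality shows that $h_n$ is lower semicontinuous at the points where $g_n=\infty$. It is lower semicontinuous at the other points because $l$ is finite and continuous there.

Where $h_{n+1}$ is finite, both $g_n$ and $l$ are finite and continuous, and so is $h_n$. Also, $g_n\leq(1-\eta)g_{n+1}$ implies $h_n\leq(1-\eta)h_{n+1}$. Thus $h_n\lhd h_{n+1}$, and $h=\sup_nh_n$ is as required.
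\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}[\rm(i)]
\item The functors $\F$ and $\LL$ form a dual equivalence between the full subcategory of $\CCu$ of ordered semigroups with real multiplication and the category of locally convex compact ordered cones, with continuous order preserving linear maps.
\item They restrict to a dual equivalence between the ordered semigroups with real multiplication satisfying \emph{O1--O5} and the category of locally convex compact cones, with continuous linear maps.
\item A topological cone $C$ is isomorphic to $\F(S)$ for some $S$ satisfying \emph{O1--O5} if and only if it is compact, Hausdorff and locally convex. In that case one may take $S=\LL(C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{topology}, a morphism $S\to S'$ in $\CCu$ induces a continuous order preserving linear map $\F(S')\to\F(S)$. Conversely, let $\theta\colon C\to D$ be such a map between locally convex compact ordered cones. Since $(f\circ\theta)^*\leq f^*\circ\theta$, composition with $\theta$ preserves $\prec$. By Lemma \ref{chains} and Proposition \ref{LinCu}, it defines a morphism $\LL(D)\to\LL(C)$ in $\CCu$. The isomorphisms of Theorems \ref{recoverC} and \ref{recoverS} are given by evaluation, so they are natural.

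(ii) If $S$ satisfies O1--O5, the order of $\F(S)$ is algebraic \cite[Proposition 2.2.3]{robert}. Conversely, let $C$ be a locally convex compact cone, ordered as in Lemma \ref{algorder}. Let $f'\ll f\leq g$ in $\LL(C)$. Write $f$ as the supremum of a $\lhd$-increasing sequence $(f_n)$. For large $n$ we have $f'\leq f_n\lhd f_{n+1}\prec g$. Lemma \ref{subtract} gives $h\in\LL(C)$ with $f_n+h=g$. Then $f'+h\leq g\leq f+h$, which is O5.

(iii) Combine (ii) with Theorem \ref{recoverS}.
\end{proof}

\begin{remark}
The conditions in (iii) pass to closed subcones. For example, the lower semicontinuous traces on a C*-algebra that are fixed by a given family of endomorphisms form a cone $\F(S)$, where $S$ has real multiplication, satisfies O1--O5, and is unique up to isomorphism.
\end{remark}

\section{Local convexity is not automatic}\label{notlc}

\subsection{A simplex without extreme points.}
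We now show that the lattice property cannot take the place of local convexity in Theorem \ref{main}.

\begin{theorem}\label{example}
There is a cancellative, locally compact, metrizable cone $P$ with a compact base $K$ such that:
\begin{enumerate}[\rm(i)]
\item $P-P$ is a vector lattice, that is, $K$ is a simplex;
\item $K$ has no extreme points, and every continuous affine function $K\to\R$ is constant;
\item the compact cone $C=P\cup\{\infty\}$ has $\LL(C)\cong[0,\infty]$.
\end{enumerate}
Thus $C$ is a distributive lattice, its addition distributes over $\wedge$ and $\vee$, and $\LL(C)$ satisfies \emph{O1--O6}, but $C$ is not isomorphic to $\F(S)$ for any $S$ in $\CCu$.
\end{theorem}

The way extreme points are removed goes back to Roberts \cite{roberts77}, and the use of entropy as an almost additive function goes back to Ribe \cite{ribe}; see also \cite{kalton-peck}. We arrange these ideas in an inverse limit along nonlinear maps, which lets the refinement property pass to the limit. The proof occupies the rest of this section.

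\subsection{The construction.}
All norms below are $\ell^1$ norms. For $m\geq2$ and $u\in[0,\infty)^m$, put
\[
h(u)=\frac1{\log m}\sum_{u_j>0}u_j\log\frac{\|u\|}{u_j}.
\]
This function is continuous and homogeneous, and $0\leq h(u)\leq\|u\|$. It equals $\|u\|$ on constant vectors and $0$ on the coordinate axes. The usual bounds for the entropy of a mixture of two distributions give
\begin{equation}\label{entropy}
0\leq h(u+v)-h(u)-h(v)\leq\frac{\log2}{\log m}\|u+v\|.
\end{equation}

Let $I_1=\{1,2\}$ and $I_{n+1}=I_n\times\{1,\dots,m_n\}$, with $m_n\geq2$ to be chosen. Let $P_n=[0,\infty)^{I_n}$. Denote its basis vectors by $e_i$ and its uniform probability vector by $b_n$. Write $a\in P_{n+1}$ in blocks $a^i\in[0,\infty)^{m_n}$, for $i\in I_n$, and define $r_n\colon P_{n+1}\to P_n$ by
\[
r_n(a)=\sum_{i\in I_n}\Big(h(a^i)e_i+\big(\|a^i\|-h(a^i)\big)b_n\Big).
\]
This map is continuous, homogeneous and norm preserving. Let $s_n\colon P_n\to P_{n+1}$ be the linear map that spreads each coordinate evenly over its block. Then
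\begin{equation}\label{values}
r_ns_n=\mathrm{id},\qquad r_n(b_{n+1})=b_n,\qquad r_n(e_j)=b_n\text{ for all }j\in I_{n+1}.
\end{equation}
For $k\leq n$, let $r_{n,k}\colon P_n\to P_k$ be the composite of these maps, with $r_{n,n}=\mathrm{id}$. Measure the failure of additivity of a map $r$ by
\[
D(r)=\sup\{\|r(a+a')-r(a)-r(a')\|\mid\|a\|+\|a'\|=1\}.
\]
By \eqref{entropy}, $D(r_n)\leq2\log2/\log m_n$.

We choose the parameters recursively. Given $m_1,\dots,m_{n-1}$, uniform continuity provides $\epsilon_n>0$ such that, for all $k\leq n$ and $u,v\in P_n$,
\begin{equation}\label{modulus}
\|u\|,\|v\|\leq n\text{ and }\|u-v\|\leq n\epsilon_n\quad\Longrightarrow\quad\|r_{n,k}(u)-r_{n,k}(v)\|\leq1/n.
\end{equation}
Then choose $m_n$ so large that
\begin{equation}\label{defect}
D(r_{n+1,k})<\epsilon_k\quad\text{for all }k\leq n.
\end{equation}
This is possible because $D(r_{n,k})<\epsilon_k$, the map $r_{n,k}$ is uniformly continuous on bounded sets, and $D(r_n)\to0$ as $m_n\to\infty$.

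Let $P$ be the inverse limit of the spaces $P_n$ along the maps $r_n$. For $x=(x_n)\in P$, the number $\|x\|=\|x_n\|$ does not depend on $n$. The sets $\{\|x\|\leq c\}$ are compact. Put $K=\{\|x\|=1\}$, and let $b=(b_n)\in K$.

To define the addition, let $\mathcal P$ be the cone of all bounded sequences in $\prod_nP_n$. Fix a free ultrafilter $\omega$, and define $\pi\colon\mathcal P\to P$ by
\[
\pi(a)_k=\lim_{n\to\omega}r_{n,k}(a_n).
\]
This map is homogeneous, and it is the identity on the subset $P$ of $\mathcal P$. By \eqref{modulus} and \eqref{defect},
\begin{gather}
\pi(a)=\pi(a')\quad\text{if }\|a_n-a_n'\|=O(\epsilon_n),\label{negligible}\\
\|\pi(a+a')_n-\pi(a)_n-\pi(a')_n\|\leq\epsilon_n(\|\pi(a)\|+\|\pi(a')\|).\label{almostadd}
\end{gather}
For $x,y\in P$ put $x\oplus y=\pi(x+y)$. These two relations give $\pi(a+a')=\pi(a)\oplus\pi(a')$. Hence $(P,\oplus)$ is a cone, $\pi$ is linear, and $\|\cdot\|$ is a linear function on $P$.

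If $n\geq k$ and $n\geq\|x\|+\|y\|$, then $(x\oplus y)_k$ is within $1/n$ of $r_{n,k}(x_n+y_n)$, by \eqref{modulus} and \eqref{almostadd}. So $\oplus$ is jointly continuous. The one-point compactification $C=P\cup\{\infty\}$, with $\infty$ absorbing, is therefore a compact metrizable cone.

\subsection{Proof of Theorem \ref{example}.}
(i) If $x\oplus z=y\oplus z$, then $\|x_n-y_n\|=O(\epsilon_n)$ by \eqref{almostadd}, so $x=y$ by \eqref{negligible}. Thus $P$ is cancellative.

Suppose that $x^1\oplus x^2=y^1\oplus y^2$. Put $X_n=x_n^1+x_n^2$ and $Y_n=y_n^1+y_n^2$. Then $\|X_n-Y_n\|=O(\epsilon_n)$. Define, coordinate by coordinate and with $0/0=0$,
\[
z_n^{ij}=\frac{x_n^iy_n^j}{\max(X_n,Y_n)}.
\]
The row and column sums of $(z_n^{ij})$ are within $\|X_n-Y_n\|$ of $x_n^i$ and $y_n^j$. By \eqref{negligible}, the matrix $(\pi(z^{ij}))$ has row sums $x^i$ and column sums $y^j$. So $P$ has refinement, and $P-P$ has Riesz interpolation \cite[Proposition 2.1]{goodearl}. The common lower bounds in $P$ of two elements therefore form an upward directed set. This set is compact and the order is closed, so it has a largest element. Hence $P-P$ is a vector lattice.

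(ii) Define a linear map $\sigma_n\colon P_n\to P$ by
\[
\sigma_n(u)=\pi(0,\dots,0,u,s_nu,s_{n+1}s_nu,\dots).
\]
Then $\sigma_n(u)_n=u$. In particular $\sigma_n(x_n)\to x$ for each $x\in K$. The point $\sigma_n(x_n)$ is a convex combination of the points $\sigma_n(e_i)$. By \eqref{values}, these agree with $b$ in their first $n-1$ coordinates. So a continuous affine function $f$ on $K$ satisfies $f(x)=\lim_nf(\sigma_n(x_n))=f(b)$.

Suppose that $x\in K$ is extreme, and fix $n\geq2$. For $i\in I_n$ and $N\geq n$, call the elements of $I_N$ that project to $i$ its descendants. Let $a(i)_N$ be the restriction of $x_N$ to the descendants of $i$, and put $a(i)_N=0$ for $N<n$. Then $x=\bigoplus_{i\in I_n}\pi(a(i))$, so $x$ is a multiple of $\pi(a(i))$ for some $i$.

Let $W_N\subseteq P_N$ be the closed cone of vectors that are constant off the descendants of $i$. We have $a(i)_N\in W_N$, and the formula for $r_N$ shows that $r_N(W_{N+1})\subseteq W_N$. Therefore $x_n\in W_n$. In other words,
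\[
x_n=(1-\beta)e_i+\beta b_n\quad\text{for some }0\leq\beta\leq2.
\]
If $\beta\leq1$, apply \eqref{defect} to this sum. If $\beta>1$, apply it to $\beta b_n=x_n+(\beta-1)e_i$. In both cases \eqref{values} gives $\|x_{n-1}-b_{n-1}\|\leq2\epsilon_{n-1}$. As $n$ was arbitrary, $x=b$ by \eqref{negligible}. But $b$ is the midpoint of the distinct points $\sigma_1(e_1)$ and $\sigma_1(e_2)$. So $K$ has no extreme points.

(iii) The norm is a continuous linear function on $C$. Hence its multiples by $t\in(0,\infty]$, together with $0$, lie in $\LL(C)$. Conversely, let $f=\sup_nf_n$ with $f_n\lhd f_{n+1}$. It is enough to show that $f$ is constant on $K$, since its value at $\infty$ is then determined by monotonicity and lower semicontinuity. We may assume that $f(x)<\infty$ for some $x\in K$. Then $f_{n+1}$ is finite on a neighbourhood of $x$. This neighbourhood contains $x\oplus tK$ for small $t>0$, so $f_{n+1}$ is finite on all of $K$. Hence $f_n$ is finite and continuous on $K$, and so constant there by (ii).

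Finally, if $C$ were isomorphic to some $\F(S)$ it would be locally convex, and Theorem \ref{recoverC} would give $C\cong\F([0,\infty])\cong[0,\infty]$. This is absurd.\qed

\section{Further remarks}

\subsection{Exact refinement.}
Let $S$ satisfy O1--O6. We use two facts about $S_\R$ from \cite{robert}. Every element is the supremum of a $\lhd$-increasing sequence in $S_\R$ \cite[Proposition 3.1.6]{robert}. If $u\ll f\leq\sum_{j=1}^mg_j$, then there are $k_j\leq g_j$ with $u\ll\sum_jk_j\leq f$ \cite[Theorem 4.1.1]{robert}. An exhaustion argument removes the approximation from the latter result.

\begin{theorem}
Let $S$ satisfy \emph{O1--O6}, and let $\sum_{i=1}^nf_i\leq\sum_{j=1}^mg_j$ in $S_\R$. Then there are $h_{ij}\in S_\R$ such that
\[
\sum_jh_{ij}=f_i\text{ for all }i,\qquad\sum_ih_{ij}\leq g_j\text{ for all }j.
\]
If $\sum_if_i=\sum_jg_j$, we can also arrange that $\sum_ih_{ij}=g_j$ for all $j$. In particular, $S_\R$ is a refinement monoid.
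\end{theorem}
\begin{proof}
We first describe one step. Fix $i$ and $u\ll f_i$. Choose $k_j\leq g_j$ with $u\ll\sum_jk_j\leq f_i$. Then choose $l_j\lhd k_j'\ll k_j$ in $S_\R$ with $u\leq l:=\sum_jl_j$. Lemma \ref{subtract} gives
\[
f_i=l+\tilde f_i,\qquad g_j=l_j+\tilde g_j,
\]
with $\tilde f_i\geq\epsilon l$ and $\tilde g_j\geq\epsilon l_j$ for some $\epsilon>0$. Put $\tilde f_p=f_p$ for $p\neq i$. Where $l$ is infinite, so are both $\sum_p\tilde f_p$ and $\sum_j\tilde g_j$. Elsewhere $l$ can be cancelled. Hence the remainders satisfy the same relation, $\leq$ or $=$, as the original elements. In the case of equality, the step can also be performed with the two sides interchanged.

Start from $h_{ij}^{(0)}=0$ and repeat the step on the remainders, each time adding $l_j$ to the entry in position $(i,j)$. After $k$ steps,
\[
f_i=\sum_jh_{ij}^{(k)}+f_i^{(k)},\qquad g_j=\sum_ih_{ij}^{(k)}+g_j^{(k)}.
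\]
Given $v\ll f_i$, there is $u\ll f_i^{(k)}$ with $v\leq\sum_jh_{ij}^{(k)}+u$. So one more step achieves $v\leq\sum_jh_{ij}^{(k+1)}$. Let $v$ run through the terms of $\ll$-increasing sequences with suprema $f_1,\dots,f_n$. In the case of equality, treat $g_1,\dots,g_m$ in the same way at alternate steps. Then $h_{ij}=\sup_kh_{ij}^{(k)}$ is as required.
\end{proof}

By \cite[Proposition 5.1.1]{robert}, the theorem applies to $\Cu(A)_\R$ for every C*-algebra $A$.

\subsection{The range of the map $s\mapsto\hat s$.}
Theorem \ref{recoverS} produces $\LL(\F(S))$ from the ranks $\hat s$ by dividing and passing to suprema. When ranks are dense, a single subtraction can replace both operations. Following Thiel \cite{thiel}, say that \emph{ranks are dense on} $X\subseteq\F(S)$ if, whenever $f'\ll f$ in $S_\R$, there is $s\in S$ with $f'\leq\hat s\leq f$ on $X$.

\begin{theorem}\label{differences}
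Let $S$ be in $\CCu$, and let $X\subseteq\F(S)$ be a closed subcone whose pointwise and algebraic orders agree. Suppose that ranks are dense on $X$. Then, for all $f\in\LL(X)$ and $\epsilon>0$, there are $s,t\in S$ such that
\[
\hat s=f+\hat t\quad\text{and}\quad\hat t\leq\epsilon f\quad\text{on }X.
\]
\end{theorem}
\begin{proof}
All functions are restricted to $X$, which is a locally convex compact cone. As in the proof of Theorem \ref{recoverS}, the restrictions of the elements of $S_\R$ lie in $\LL(X)$ and are strongly separating. So if $u\prec v$ in $\Lsc(X)$, then $u\prec\phi\leq v$ for some $\phi\in S_\R$. By (d), $u\prec\phi'$ for some $\phi'\ll\phi$ in $S_\R$. Density now gives
\begin{equation}\label{between}
u\prec\hat s\leq v\quad\text{for some }s\in S.
\end{equation}

We next write $f=\sum_nl_n$, where $l_n\lhd g_n\prec f$ in $\Lsc(X)$. Let $(f_n)$ be $\lhd$-increasing with supremum $f$. Suppose that $f=l_1+\dots+l_{n-1}+h$ with $h\in\LL(X)$. By (d), there are $l_n\lhd g_n\prec h$ such that $f_n\leq l_1+\dots+l_n$. Lemma \ref{subtract} lets us subtract $l_n$ from $h$ and continue. The partial sums lie between $f_n$ and $f$, so they converge to $f$.

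Fix $\theta>0$, and put $\delta_n=2^{-n-1}\theta$. Since $l_n\leq g_n\leq f$, $g_n^*\leq f$, and $l_n$ is continuous wherever $g_n$ is finite, we have
\[
l_n\lhd l_n+\delta_ng_n\prec l_n+2\delta_nf.
\]
By \eqref{between} and Lemma \ref{subtract}, there are $a_n\in S$ and $h_n\in\LL(X)$ with
\[
\hat a_n=l_n+h_n\leq l_n+2\delta_nf.
\]
Cancelling $l_n$ where $f$ is finite gives $h_n\leq2\delta_nf$. Summing over $n$, we find $a\in S$ and $h\in\LL(X)$ with $\hat a=f+h$ and $h\leq\theta f$.

We finish with an Eilenberg swindle. Take $\theta=\epsilon/(1+\epsilon)$ and $u_0=f$. Applying the preceding conclusion repeatedly, we obtain $c_k\in S$ and $u_k\in\LL(X)$ with
\[
\hat c_k=u_{k-1}+u_k,\qquad u_k\leq\theta u_{k-1}\qquad(k\geq1).
\]
Put $s=c_1+c_3+\cdots$ and $t=c_2+c_4+\cdots$. Then $\hat t=\sum_{k\geq1}u_k\leq\epsilon f$ and $\hat s=f+\hat t$.
\end{proof}

For a C*-algebra $A$, the cone $\T(A)$ of lower semicontinuous traces is a closed subcone of $\F(\Cu(A))$ whose pointwise order is algebraic \cite[Sections 3 and 4]{ers}. It is all of $\F(\Cu(A))$ when $A$ is exact. The algebra $A$ has the \emph{Global Glimm Property} if, for all $s'\ll s$ in $\Cu(A)$, there is $t$ with $2t\leq s$ and $s'\leq\infty t$. Simple nonelementary C*-algebras have this property. Thiel proved that it implies that ranks are dense on $\T(A)$ \cite[Corollary 4.3]{thiel}. Theorem \ref{differences} turns his approximation into an equality.

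\begin{corollary}
Let $A$ be a C*-algebra with the Global Glimm Property. For all $f\in\LL(\T(A))$ and $\epsilon>0$ there are $s,t\in\Cu(A)$ with $\hat s=f+\hat t$ and $\hat t\leq\epsilon f$ on $\T(A)$. If $A$ is exact, this holds for every $f\in\Cu(A)_\R$, on all of $\F(\Cu(A))$.
\end{corollary}

We have not been able to remove exactness from the last statement. By Theorem \ref{differences}, it would suffice to prove that ranks are dense on the whole cone of $2$-quasitraces.

\begin{thebibliography}{APRT24}

\bibitem[APRT24]{aprt} R. Antoine, F. Perera, L. Robert and H. Thiel, \emph{Traces on ultrapowers of C*-algebras}, J. Funct. Anal. \textbf{286} (2024).

\bibitem[CEI08]{cei} K. Coward, G. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008).

\bibitem[ERS11]{ers} G. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a C*-algebra}, Amer. J. Math. \textbf{133} (2011).

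\bibitem[Fan53]{fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953).

\bibitem[Goo86]{goodearl} K. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Amer. Math. Soc., 1986.

\bibitem[HS76]{hs} K. H. Hofmann and A. Stralka, \emph{The algebraic theory of compact Lawson semilattices}, Dissertationes Math. \textbf{137} (1976).

\bibitem[KP80]{kalton-peck} N. Kalton and N. Peck, \emph{A re-examination of the Roberts example of a compact convex set without extreme points}, Math. Ann. \textbf{253} (1980).

\bibitem[Kei08]{keimel08} K. Keimel, \emph{Topological cones: functional analysis in a $T_0$-setting}, Semigroup Forum \textbf{77} (2008).

\bibitem[Kei15]{keimel15} K. Keimel, \emph{Weak upper topologies and duality for cones}, Log. Methods Comput. Sci. \textbf{11} (2015).

\bibitem[Kei17]{keimel17} K. Keimel, \emph{The Cuntz semigroup and domain theory}, Soft Comput. \textbf{21} (2017); arXiv:1605.07654.

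\bibitem[Law70]{lawson70} J. Lawson, \emph{Lattices with no interval homomorphisms}, Pacific J. Math. \textbf{32} (1970).

\bibitem[Law76]{lawson76} J. Lawson, \emph{Embeddings of compact convex sets and locally compact cones}, Pacific J. Math. \textbf{66} (1976).

\bibitem[MR23]{moodie-robert} M. Moodie and L. Robert, \emph{Cones of traces arising from AF C*-algebras}, Doc. Math. \textbf{28} (2023); arXiv:2009.09033.

\bibitem[Rib79]{ribe} M. Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. \textbf{73} (1979).

\bibitem[Rob13]{robert} L. Robert, \emph{The cone of functionals on the Cuntz semigroup}, Math. Scand. \textbf{113} (2013); arXiv:1102.1451.

\bibitem[Rts77]{roberts77} J. W. Roberts, \emph{A compact convex set with no extreme points}, Studia Math. \textbf{60} (1977).

\bibitem[Rts78]{roberts78} J. W. Roberts, \emph{The embedding of compact convex sets in locally convex spaces}, Canad. J. Math. \textbf{30} (1978).

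\bibitem[Rot00]{roth} W. Roth, \emph{Hahn--Banach type theorems for locally convex cones}, J. Austral. Math. Soc. Ser. A \textbf{68} (2000).

\bibitem[Thi26]{thiel} H. Thiel, \emph{Ranks of operators and pureness of C*-algebras}, arXiv:2610.06761 (2026).

\end{thebibliography}
\end{document}
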